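\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{UNIQUENESS OF CONVEX SPHERES OF CONSTANT HIGHER ORDER CURVATURE IN ASYMPTOTICALLY FLAT MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\maketitle

\begin{abstract}
We study convex hypersurfaces with constant curvature quotient $\sigma_k/\sigma_l$, $k\geq2$, in asymptotically flat ends of dimension $n\geq3$ and any decay order $q>(n-2)/2$. If the mass is nonzero, the end is foliated by such hypersurfaces. If the mass is positive, every one that encloses a large ball is a leaf. For the Gauss--Kronecker curvature and the harmonic mean curvature, convexity need not be assumed. An example shows that uniqueness can fail when the mass is negative.
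\end{abstract}

\section{Introduction}

Let $n\geq3$ and $N=n-1$. We write $g_e=\langle\cdot,\cdot\rangle$ for the Euclidean metric, $B_r$ for the ball of radius $r$ about the origin of $\mathbb R^n$, and $\omega$ for the area of the unit sphere $S^N$. A subscript $e$ marks a Euclidean quantity.

\begin{definition}
Let $q>(n-2)/2$. An \emph{asymptotically flat end} of order $q$ is $M=\{x\in\mathbb R^n:|x|>1\}$ with a smooth metric $g=g_e+h$ such that $h$ and the scalar curvature $R$ satisfy
\begin{equation}\label{AF}
 h=O_5(|x|^{-q}),\qquad R\in L^1(M),\qquad R=o(|x|^{-n}).
\end{equation}
The notation $f=O_j(|x|^{-q})$ stands for $\partial^if=O(|x|^{-q-i})$, $0\leq i\leq j$.
\end{definition}

All hypersurfaces $\Sigma$ are smooth, closed, connected and embedded, with outward normal $\nu$. We say that $\Sigma$ \emph{encloses} $B_r$ if the bounded component $\Omega$ of $\mathbb R^n\setminus\Sigma$ contains $B_r$, and we set
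\[
 r_0(\Sigma)=\min_\Sigma|x|,\qquad r_1(\Sigma)=\max_\Sigma|x|.
\]
Let $U=\dv_eh-d\tr_eh$. For an affine function $\phi$ put
\begin{equation}\label{Q}
 Q_\Sigma(\phi)=\int_\Sigma\big(\phi\,U(\nu_e)-h(\nu_e,\nabla\phi)+\tr_eh\,\langle\nu_e,\nabla\phi\rangle\big)\,d\mu_e .
\end{equation}
The mass (see \cite{B}) and, when $m\neq0$ and the limit exists, the center of mass are
\[
 m=\lim_{r\to\infty}\frac{Q_{\partial B_r}(1)}{2N\omega},\qquad
 \mathcal C=\lim_{r\to\infty}\frac{Q_{\partial B_r}(x)}{2N\omega m}.
\]

\begin{definition}
Let $A=\nabla\nu$ be the shape operator of $\Sigma$ with respect to $g$, with eigenvalues $\kappa=(\kappa_1,\dots,\kappa_N)$. Let $\sigma_j$ be their elementary symmetric functions, $H_j=\sigma_j/\binom Nj$ and $H=\sigma_1$. We call $\Sigma$ \emph{convex} if $A\geq0$. For $0\leq l<k\leq N$ with $k\geq2$, and where $H_k,H_l>0$, we set
\[
 F_{k,l}=(H_k/H_l)^{1/(k-l)} .
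\]
\end{definition}

Thus $F_{N,0}^N$ is the Gauss--Kronecker curvature, $F_{k,0}^k$ is the $k$-th mean curvature, and $F_{N,N-1}$ is the harmonic mean of the principal curvatures.

Huisken and Yau \cite{HY} and Ye \cite{Y} foliated asymptotically Schwarzschild ends of positive mass by spheres of constant mean curvature. Qing and Tian \cite{QT} proved that the leaves are the only stable ones that enclose a large ball. General asymptotics were treated by Huang \cite{H}, Ma \cite{M1,M2}, Nerz \cite{Ne}, and Eichmair and Koerber \cite{EK}.

Much less is known for nonlinear curvature functions. In $\mathbb R^n$, convex hypersurfaces with constant $F_{k,l}$ are round, by classical arguments of Liebmann, S\"uss and Hsiung based on the Minkowski formulas \cite{Hs}. In the exact Schwarzschild manifold, Brendle and Eichmair \cite{BE} showed that star-shaped convex hypersurfaces with constant $\sigma_k$ are spheres of symmetry. Almaraz and de Lima \cite{AL} constructed foliations of asymptotically Schwarzschild $3$-manifolds for two equations involving $\sigma_2-\frac12Ric(\nu,\nu)$. The closest result to ours is due to Gui, Li and Sun \cite{GLS}:

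\begin{theorem}\label{GLS}
Let $n=3$ and $g=(1+\frac m{2|x|})^4g_e+O_5(|x|^{-2})$ with $m>0$. Then a neighborhood of infinity is foliated by spheres of constant harmonic mean curvature, and the center of this foliation is the center of mass.
\end{theorem}

They leave open the global uniqueness of these spheres, in the sense of \cite{HY,QT}, as well as the case of weaker asymptotics. Both are deferred in \cite{GLS} to a later paper, which to my knowledge has not appeared. We settle both questions, in every dimension and for all $F_{k,l}$. Write $\one=(1,\dots,1)$.

\begin{theorem}[Existence]\label{exist}
Let $(M,g)$ be an asymptotically flat end with $m\neq0$. Let $F$ be a smooth symmetric function on a conical neighborhood of $\one$, homogeneous of degree one, with $F(\one)=1$. Then a neighborhood of infinity is foliated by strictly convex spheres $\Sigma_\lambda$, $\lambda>\lambda_0$, with $F(\kappa)=1/\lambda$, and $\lambda^{-1}\Sigma_\lambda\to S^N$ in $C^2$. If moreover $h(x)-h(-x)=O_4(|x|^{-1-q})$ and $\mathcal C$ exists, then the Euclidean barycenters of $\Sigma_\lambda$ converge to $\mathcal C$.
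\end{theorem}

The main theorem is the following.

\begin{theorem}[Uniqueness]\label{main}
Let $(M,g)$ be an asymptotically flat end with $m>0$, and let $F=F_{k,l}$. There is $r_*>1$ such that every convex hypersurface which encloses $B_{r_*}$ and has constant $F>0$ is a leaf of the foliation in Theorem \ref{exist}.
\end{theorem}

\begin{remark}
We assume no stability, no relation between $r_0$ and $r_1$, no parity condition on $h$, and no sign of $R$. The hypothesis that $\Sigma$ encloses a ball cannot be dropped, because there are ends of positive mass that contain a Euclidean half-space \cite{CS}.
\end{remark}

When $k=N$ convexity is automatic, and we obtain a Liebmann theorem:

\begin{corollary}\label{cor}
Let $m>0$ and $0\leq l<N$. There is $r_*>1$ such that every hypersurface which encloses $B_{r_*}$ and on which $H_N$ is a constant multiple of $H_l$ is a leaf of the foliation for $F_{N,l}$. In particular this holds for constant Gauss--Kronecker curvature and for constant harmonic mean curvature.
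\end{corollary}

Unlike existence, uniqueness depends on the sign of the mass.

\begin{theorem}\label{neg}
Let $n=3$ and let $F$ be $F_{2,0}$ or $F_{2,1}$. There is an asymptotically flat end of order $8/15$ with $m<0$ that contains strictly convex spheres $\Sigma_i$ of constant $F$, enclosing $B_1$, with $r_0(\Sigma_i)\to\infty$ and $r_0(\Sigma_i)/r_1(\Sigma_i)\to0$.
\end{theorem}

As in \cite{HY,QT,M1}, we locate a hypersurface by means of the flux integral $\int_\Sigma(H-H_e)\langle\nu_e,b\rangle\,d\mu_e$. For constant mean curvature this integral vanishes, and it is evaluated with the help of pointwise curvature estimates. Here it need not vanish, and we have no pointwise estimate near the origin, where the equation may degenerate. Instead we use that $F_{k,l}=1/\lambda$ implies $H\geq N/\lambda$. We show that this excess of mean curvature controls all the error terms and enters the flux like an additional positive point mass at the origin (Proposition \ref{balance}). It can therefore cancel a negative mass, but not a positive one.

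Section 2 contains integral curvature estimates based on the Minkowski formulas. In Section 3 we show that the blow down is a round sphere, and in Section 4 we evaluate the flux. Section 5 constructs the foliation. In Section 6 we prove Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{neg}.

\section{Curvature estimates}

In Sections 2--4 we consider a sequence of convex hypersurfaces $\Sigma$ that enclose $B_1$, with $F_{k,l}=1/\lambda$ and $r_0\to\infty$. Nothing is assumed about the numbers $\lambda>0$. We suppress the index. The symbol $o(1)$ refers to the sequence, the constants $C,c>0$ are independent of it, and we discard finitely many terms when needed.

We blow down by $\lambda$. That is, we replace $\Sigma$ by $\lambda^{-1}\Sigma$ and $h(x)$ by $h(\lambda x)$, and keep the same names. Then $H_k=H_l>0$. With $r_0,r_1$ the original radii, put
\[
 \rho=r_0/\lambda,\qquad L=r_1/\lambda,\qquad \eta=r_0^{-q},\qquad w=(\lambda|x|)^{-q},\qquad D=H_1-1 .
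\]
On $\Sigma$ we have $w\leq\eta\to0$, $d\mu=(1+O(w))d\mu_e$, and
\begin{equation}\label{compare}
 |\nu-\nu_e|\leq Cw,\qquad |A-A_e|\leq Cw(|A|+|x|^{-1}),\qquad |Rm|\leq Cw|x|^{-2}.
\end{equation}

\begin{lemma}\label{alg}
Let $\kappa\in[0,\infty)^N$ satisfy $H_k=H_l>0$, and put $l'=\max\{l-1,0\}$.

(a) We have $D\geq0$ and $|\kappa-\one|\leq C(\sqrt D+D)$. Near $\one$ we have $D\leq C|\kappa-\one|^2$.

(b) We have $H_{k-1}\geq H_{l'}\geq1$. For each $\delta>0$ there is $c_\delta>0$ such that $H_{k-1}-H_{l'}\geq c_\delta H_{k-1}$ whenever $|\kappa-\one|\geq\delta$.
\end{lemma}

\begin{proof}
Let $p_j=H_j/H_{j-1}$. Newton's inequalities give $p_1\geq\dots\geq p_k>0$, and $p_{l+1}\cdots p_k=1$. Hence $p_j\geq1$ for $j\leq l+1$, and $p_k\leq1$.

(a) We have $D=p_1-1\geq0$. If $l\geq1$, then $p_2\geq1$. If $l=0$, then $1\leq p_1p_2^{k-1}$, so $p_2\geq1/p_1\geq1-D$. In both cases
\[
 \frac{|\kappa-H_1\one|^2}{N(N-1)}=H_1^2-H_2=p_1(p_1-p_2)\leq2D(1+D),
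\]
which gives the first estimate. The second holds because $F_{k,l}$ and $H_1$ agree to first order at $\one$.

(b) The ratio $H_{k-1}/H_{l'}$ is $1/p_k$ if $l=0$ and $p_l/p_k$ if $l\geq1$. This gives the first claim. For the second, suppose that the ratio tends to $1$ along a sequence. We must show that $\kappa\to\one$. If $l=0$, then $p_1\leq p_k^{1-k}\to1$, and (a) applies.

If $l\geq1$, then $p_l,p_{l+1}\to1$. Order the entries so that $\kappa_1\geq\dots\geq\kappa_N$. Then $p_j$ is comparable to $\kappa_j$. Along a subsequence, the first $a\leq l-1$ entries tend to infinity, and the others converge to some $\kappa'\in\mathbb R^{N-a}$ with $\sigma_{l+1-a}(\kappa')>0$. By Newton's inequality in $N-a$ variables,
\begin{align*}
 \frac{l+1}{l}\cdot\frac{N-l+1}{N-l}=\lim\frac{\sigma_l^2}{\sigma_{l-1}\sigma_{l+1}}
 &=\frac{\sigma_{l-a}^2}{\sigma_{l-a-1}\sigma_{l-a+1}}(\kappa')\\
 &\geq\frac{l-a+1}{l-a}\cdot\frac{N-l+1}{N-l}.
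\end{align*}
So $a=0$ and equality holds. Hence the entries of $\kappa'$ are all equal, and $\kappa'=\one$.
\end{proof}

Convexity with respect to $g$ has two global consequences.

\begin{lemma}\label{geo}
(a) For $x\in\Sigma$ and $z\in\overline\Omega$,
\begin{equation}\label{AC}
 \langle z-x,\nu_e(x)\rangle\leq C\eta|z-x| .
\end{equation}

(b) There is a vector field $X$ such that, along $\Sigma$,
\[
 |X-x|\leq C\eta|x|,\qquad |\nabla X-I|\leq C\eta,\qquad s:=g(X,\nu)\geq0 .
\]
\end{lemma}

\begin{proof}
Cut $h$ off between the radii $\rho/4$ and $\rho/2$. This gives a complete metric $\hat g=g_e+\hat h$ on $\mathbb R^n$ which equals $g$ near $\Sigma$ and satisfies
\[
 |\partial^j\hat h|\leq C\eta\rho^q(\rho+|x|)^{-q-j},\qquad j\leq2 .
\]
Consider a $\hat g$-geodesic with initial Euclidean unit tangent $v$. As long as the unit tangent stays within $1/2$ of $v$, the function $\langle x,v\rangle$ grows at least at rate $1/2$ in arclength. The total Euclidean curvature of this arc is then at most $C\eta\int_{\mathbb R}\rho^q(\rho+|t|)^{-1-q}dt\leq C\eta$. By continuity, the tangent of every geodesic stays within $C\eta$ of its initial value.

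Any two points of $\overline\Omega$ are joined by a $\hat g$-geodesic in $\overline\Omega$. If $A>0$, a shortest path in $\overline\Omega$ is such a geodesic. If only $A\geq0$, apply this to $e^{t\varphi}\hat g$, where $\partial_\nu\varphi>0$ on $\Sigma$, and let $t\downarrow0$. The geodesic from $x$ to $z$ does not point outward at $x$, which proves (a).

Along a unit speed geodesic from the origin we have $\int_0^\infty t|\widehat{Rm}|\,dt\leq C\eta$. In a parallel frame, the Jacobi tensor with $J(0)=0$ and $J'(0)=I$ therefore satisfies $J'=I+O(\eta)$ and $J=t(I+O(\eta))$. So $\exp_0$ is a proper local diffeomorphism, hence a diffeomorphism. Let $X=t\partial_t$ in geodesic polar coordinates. Then $\nabla X=tJ'J^{-1}=I+O(\eta)$ and $|X-x|\leq C\eta|x|$. The unique geodesic from $0$ to a point of $\Sigma$ lies in $\overline\Omega$, so $s\geq0$.
\end{proof}

Let $T_0=I$ and $T_j=\sigma_jI-AT_{j-1}$ be the Newton tensors \cite{R}. Then $\tr T_j=(N-j)\sigma_j$ and $\tr(AT_j)=(j+1)\sigma_{j+1}$. Since $A\geq0$, we also have $0\leq T_j\leq\sigma_jI$. Write
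\[
 (T_j)^a_b=\frac1{j!}\delta^{aa_1\dots a_j}_{bb_1\dots b_j}A^{b_1}_{a_1}\cdots A^{b_j}_{a_j}.
\]
By the Codazzi equation, each term of $\dv T_j$ in a principal frame is a component of $Rm$ times $j-1$ principal curvatures with distinct indices. Thus $|\dv T_j|\leq C|Rm|\sigma_{j-1}$, where $\sigma_{-1}=0$. Integrating $\dv(T_jZ^\top)$ for a vector field $Z$ along $\Sigma$ gives, for $0\leq j\leq N-1$,
\begin{equation}\label{div}
 \Big|\int_\Sigma g(T_j,\nabla Z)-(j+1)\sigma_{j+1}\,g(Z,\nu)\,d\mu\Big|\leq C\eta\int_\Sigma|x|^{-2}|Z|\,\sigma_{j-1}\,d\mu .
\end{equation}
Put $I_j=\int_\Sigma H_j\,d\mu$. The following Hardy inequality lets us absorb the right side. Its lowest case is a variant of \cite[Lemma 5.2]{HY}.

\begin{lemma}
We have
\begin{align}
 \int_\Sigma|x|^{i-j}H_i\,d\mu&\leq CI_j &&(0\leq i\leq j\leq N-1),\label{hardy}\\
 \int_\Sigma H_j\,s\,d\mu&=(1+O(\eta))I_{j-1} &&(1\leq j\leq N).\label{mink}
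\end{align}
\end{lemma}

\begin{proof}
Fix $j\leq N-1$ and let $Y_i=\int_\Sigma|x|^{i-j}\sigma_i\,d\mu$. For $i<j$ take $Z=|x|^{i-j}x$. Since $0\leq T_i\leq\sigma_iI$,
\[
 g(T_i,\nabla Z)\geq\big((N-i)-(j-i)-C\eta\big)|x|^{i-j}\sigma_i\geq\tfrac12|x|^{i-j}\sigma_i .
\]
So (\ref{div}) gives $Y_i\leq CY_{i+1}+C\eta Y_{i-1}$, with $Y_{-1}=0$. By induction on $i$ we get $Y_i\leq CY_{i+1}$, which proves (\ref{hardy}).

For (\ref{mink}) apply (\ref{div}) to $T_{j-1}$ and $Z=X$. The right side is at most $C\eta\int_\Sigma|x|^{-1}\sigma_{j-2}\,d\mu\leq C\eta I_{j-1}$.
\end{proof}

\begin{proposition}\label{umb}
We have $I_{k-1}=(1+o(1))|\Sigma|$, and for every fixed $\delta>0$,
\[
 \int_{\{|A-I|\geq\delta\}}H_{k-1}\,d\mu=o(|\Sigma|).
\]
\end{proposition}

\begin{proof}
If $l\geq1$, then (\ref{mink}) and $H_k=H_l$ give $I_{k-1}\leq(1+C\eta)I_{l-1}$. If $l=0$, then $H_k=1\leq H_1$ and $s\geq0$, so (\ref{mink}) gives $I_{k-1}\leq(1+C\eta)I_0$. In both cases $I_{k-1}-I_{l'}\leq C\eta I_{k-1}$. By Lemma \ref{alg}(b), the integral in the statement is $o(I_{k-1})$. On the rest of $\Sigma$ we have $1\leq H_{k-1}\leq1+C\delta$ for $\delta\leq1$. Both claims follow.
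\end{proof}

Since $H_{k-1}\geq1$, the set $\{|A-I|\geq\delta\}$ also has area $o(|\Sigma|)$.

\section{Blow down analysis}

We first exclude long thin hypersurfaces.

\begin{lemma}
$L\leq C$.
\end{lemma}

\begin{proof}
Suppose that $L\to\infty$ along a subsequence. Choose $z\in\Sigma$ with $|z|=L$, and let $b=z/L$. By (\ref{AC}),
\[
 L\langle b,\nu_e\rangle\leq\langle x,\nu_e\rangle+C\eta L\leq s+C\eta L .
\]
Now $\int_\Sigma s\,d\mu\leq\int_\Sigma H_1s\,d\mu\leq2|\Sigma|$ and $\int_\Sigma\langle b,\nu_e\rangle\,d\mu_e=0$. Therefore the bounded function $\varphi=g(b,\nu)$ satisfies $\int_\Sigma|\varphi|\,d\mu=o(|\Sigma|)$.

Apply (\ref{div}) to $T_{k-2}$ and $Z=\varphi b$. Since $\nabla\varphi=Ab^\top+O(\eta|x|^{-1})$,
\[
 \int_\Sigma g(T_{k-2}Ab^\top,b^\top)\,d\mu\leq C\int_\Sigma\sigma_{k-1}\varphi^2\,d\mu+C\eta\int_\Sigma\Big(\frac{\sigma_{k-2}}{|x|}+\frac{\sigma_{k-3}}{|x|^2}\Big)d\mu .
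\]
The right side is $o(|\Sigma|)$ by Proposition \ref{umb} and (\ref{hardy}). The integrand on the left is nonnegative. It is at least $c$ where $|A-I|\leq\frac12$ and $|\varphi|\leq\frac12$, and this set has area $(1-o(1))|\Sigma|$. This is a contradiction.
\end{proof}

\begin{proposition}\label{round}
Let $\xi$ be the Euclidean barycenter of $\Omega$. Then
\[
 \Sigma=\{\xi+(1+u(\theta))\theta:\theta\in S^N\}\qquad\text{with}\qquad\|u\|_{C^1(S^N)}\to0 .
\]
In particular $|\xi|\leq1+o(1)$, $L\leq3$ and $\lambda\to\infty$.
\end{proposition}

\begin{proof}
Since $0\leq s\leq C$ and $H_{k-1}\geq1$, Proposition \ref{umb} gives $\int_\Sigma(H_{k-1}-1)s\,d\mu=o(|\Sigma|)$. It also gives $I_{k-2}\geq(1-o(1))|\Sigma|$. So (\ref{mink}), with $j=k-1$ and with $j=1$, yields
\[
 (1-o(1))|\Sigma|\leq\int_\Sigma s\,d\mu\leq\int_\Sigma H_1s\,d\mu\leq(1+o(1))|\Sigma| .
\]
As $s=\langle x,\nu_e\rangle+o(1)$, it follows that
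\begin{equation}\label{Ds}
 n|\Omega|_e=(1+o(1))|\Sigma|,\qquad\int_\Sigma Ds\,d\mu=o(|\Sigma|).
\end{equation}
Hence $|\Sigma|\leq C$, and the isoperimetric inequality gives $|\Omega|_e\geq c$. The convex hull of $\Omega$ has bounded diameter, so it contains a ball of radius at least $c$, with center $z$ say. The left side of (\ref{AC}) is affine in $z$, so it is at most $C\eta$ on the whole convex hull. Thus, with a new constant $c$,
\begin{equation}\label{star}
 \langle x-z,\nu_e\rangle\geq c\quad\text{and}\quad s-g(z,\nu)\geq c\qquad\text{on }\Sigma .
\end{equation}

Apply (\ref{div}) with $j=0$ to the constant field $Z=z$. By (\ref{hardy}) we get $\int_\Sigma H_1g(z,\nu)\,d\mu=O(\eta I_1)$. Also $\int_\Sigma g(z,\nu)\,d\mu=O(\eta)$. Together with (\ref{Ds}) and (\ref{star}) this gives
\[
 c\int_\Sigma D\,d\mu\leq\int_\Sigma D\,(s-g(z,\nu))\,d\mu\leq o(1)+C\eta\int_\Sigma D\,d\mu .
\]
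So $\int_\Sigma D\,d\mu\to0$. By Lemma \ref{alg}(a), (\ref{compare}) and (\ref{hardy}), we obtain $\int_\Sigma|A_e-I|\,d\mu_e\to0$.

By (\ref{star}), radial projection from $z$ is a covering $\Sigma\to S^N$, hence a diffeomorphism, and it is uniformly bi-Lipschitz. The map $x-\nu_e$ has differential $I-A_e$. The Poincar\'e inequality therefore gives a point $p$ with $\int_\Sigma|x-\nu_e-p|\,d\mu_e\to0$. The Lipschitz function $|x-p|-1$ tends to zero in $L^1(\Sigma)$, hence uniformly. Since $|\Omega|_e\geq c$, the domain $\Omega$ lies between two balls about $p$ of radii $1\pm o(1)$. Thus $\xi=p+o(1)$.

Finally, (\ref{AC}) applied to the point $\xi+(1-o(1))\nu_e(x)\in\Omega$ gives $\nu_e=x-\xi+o(1)$ uniformly on $\Sigma$. This proves the $C^1$ convergence. The last assertions follow from $B_\rho\subset\Omega$.
\end{proof}

Away from the origin the convergence improves. We use the small perturbation theorem of Savin, and we fix the H\"older exponent $\alpha\in(0,1)$ in it for the rest of the paper.

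\begin{theorem}[\cite{S}]\label{savin}
Let $\Phi(P,p,z,y)$ be defined for symmetric $N\times N$ matrices $P$, for $|p|,|z|\leq\delta_0$ and for $y\in B_1\subset\mathbb R^N$. Suppose that $\Phi$ is nondecreasing in $P$, that $\Phi(0,0,0,y)=0$, and that on $\{|P|\leq\delta_0\}$ it is uniformly elliptic and bounded in $C^2$. Then there is $c_1>0$, depending only on $N$, $\delta_0$ and these bounds, such that every solution of $\Phi(\nabla^2v,\nabla v,v,y)=0$ in $B_1$ with $|v|\leq c_1$ satisfies $\|v\|_{C^{2,\alpha}(B_{1/2})}\leq\delta_0$.
\end{theorem}

\begin{lemma}\label{far}
Fix $\delta>0$. On the part of $S^N$ that corresponds to $\Sigma\setminus B_\delta$ we have $u\to0$ in $C^{2,\alpha}$, and
\[
 \int_{\Sigma\setminus B_\delta}D\,d\mu\leq C_\delta\big(\|u\|_{L^2(S^N)}^2+\lambda^{-2q}\big).
\]
\end{lemma}

\begin{proof}
The function $F_{k,l}$ is strictly increasing in each variable on the cone $\Gamma_k=\{H_1,\dots,H_k>0\}$. Define
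\[
 G(\kappa)=\sup\{t:\kappa-t\one\in\Gamma_k,\ F_{k,l}(\kappa-t\one)\geq1\},\qquad\kappa\in\mathbb R^N .
\]
Then $G$ is nondecreasing in each variable, and $G=0$ on $\Sigma$. Near $\one$ it is smooth, with $dG=dH_1$ at $\one$. So $-G=0$ is a degenerate elliptic equation for $u$. For the Euclidean metric, its linearization at $u=0$ is $\frac1N(\Delta+N)$.

Cover the relevant part of $S^N$ by small balls of a fixed radius, whose doubles $V$ correspond to points outside $B_{\delta/2}$. Near these points $\|h\|_{C^5}\leq C_\delta\lambda^{-q}$. The Dirichlet problem for $\Delta+N$ on $V$ is uniquely solvable. So the implicit function theorem gives a solution $v$ of our equation on $V$ with $\|v\|_{C^{2,\alpha}}\leq C_\delta\lambda^{-q}$. By Schauder estimates, $v$ is bounded in $C^4$ in the interior.

Theorem \ref{savin} applies to $u-v$ with arbitrarily small $\delta_0$. Hence $u\to0$ in $C^{2,\alpha}$ in the interior of $V$. There $u-v$ solves a homogeneous linear uniformly elliptic equation with coefficients bounded in $C^\alpha$. The interior $W^{2,2}$ estimate gives
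\[
 \int_{\Sigma\setminus B_\delta}|A-I|^2d\mu\leq C_\delta(\|u\|_{L^2}^2+\lambda^{-2q}),
\]
and Lemma \ref{alg}(a) finishes the proof.
\end{proof}

\section{Asymptotic analysis}

We begin with a standard fact, stated in the original scale. Since $\dv_eU=R+O(|x|^{-2-2q})$, the function $\dv_eU$ is integrable and is $o(|x|^{-n})$. The integrand of (\ref{Q}) is the normal component of a vector field with divergence $\phi\dv_eU$.

\begin{lemma}\label{charge}
For hypersurfaces $S\subset M$ that enclose $B_1$, with $r_0(S)\to\infty$ and $r_1(S)\leq3\lambda$, we have $Q_S(1)=2N\omega m+o(1)$ and $Q_S(x)=o(\lambda)$.
\end{lemma}

\begin{proof}
For the first claim apply the divergence theorem outside $S$. For the second apply it between $\partial B_2$ and $S$, and note that $\lambda^{-1}\int_{B_{3\lambda}\setminus B_2}|x||\dv_eU|\to0$ by dominated convergence.
\end{proof}

We return to the blown down sequence. In this section all integrals and derivatives are Euclidean. Put
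\[
 \epsilon=\lambda^{2-n},\qquad\mathcal D=\int_\Sigma D,\qquad E=\mathcal D+\epsilon .
\]
After rescaling, the facts above become
\begin{equation}\label{Qres}
 \int_{\mathbb R^n\setminus\Omega}|\dv U|=o(\epsilon),\qquad Q_\Sigma(x-\xi)=-2N\omega m\epsilon\,\xi+o(\epsilon).
\end{equation}
By Proposition \ref{round}, $|\Sigma\cap B_r|\leq Cr^N$ for all $r$. Since $1+2q>N$, summing over dyadic annuli gives
\begin{equation}\label{w2}
 \int_\Sigma w^2\leq3\int_\Sigma\frac{w^2}{|x|}\leq C\lambda^{-2q}\rho^{N-1-2q}=C\epsilon\,r_0^{n-2-2q}=o(\epsilon).
\end{equation}
Lemma \ref{alg}(a) and (\ref{compare}) give $|A_e-I|\leq C(\sqrt D+D+w|x|^{-1})$. Therefore
\begin{equation}\label{wA}
 \int_\Sigma w|A_e-I|\leq C\|w\|_{L^2}\sqrt{\mathcal D}+C\eta\mathcal D+o(\epsilon)=o(E).
\end{equation}
This estimate takes the place of a pointwise curvature bound.

The expansion of $H-H_e$ in \cite{HI} (see also \cite[Section 2]{M1}) can be written, as in \cite{MT}, in the form
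\begin{equation}\label{HHe}
 2(H-H_e)=-U(\nu_e)-\dv_\Sigma\big(h(\nu_e,\cdot)^\top\big)-\langle h,A_e\rangle+O(|h||\partial h|+|h|^2|A_e|).
\end{equation}
By (\ref{w2}) and (\ref{wA}), every $\psi\in C^1(\Sigma)$ satisfies
\begin{equation}\label{weak}
 2\int_\Sigma(H-H_e)\psi=\int_\Sigma\big(-\psi\,U(\nu_e)+h(\nu_e,\nabla^\Sigma\psi)-\psi\tr_\Sigma h\big)+o(E)\|\psi\|_\infty .
\end{equation}

\begin{lemma}\label{test}
For $\psi\in C^1(\Sigma)$,
\[
 \Big|\int_\Sigma(H-H_e)\psi\Big|\leq C\int_\Sigma w\big(|\psi|+|\nabla^\Sigma\psi|\big)+o(E)\|\psi\|_\infty .
\]
\end{lemma}

\begin{proof}
Only the term with $U$ in (\ref{weak}) needs an argument. Extend $\psi$ to the outside of $\Sigma$, constant along rays from $\xi$, and cut it off between the radii $3/2$ and $2$ about $\xi$. By the divergence theorem and (\ref{Qres}),
\[
 \Big|\int_\Sigma\psi\,U(\nu_e)\Big|\leq o(\epsilon)\|\psi\|_\infty+C\int_\Sigma\big(|\psi|+|\nabla^\Sigma\psi|\big)\int_0^2|U|(x+t\theta)\,dt,
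\]
where $\theta=(x-\xi)/|x-\xi|=\nu_e+o(1)$. Taking $z=0$ in (\ref{AC}) gives $\langle x,\theta\rangle\geq-o(1)|x|$. So $|x+t\theta|\geq\frac12(|x|+t)$. Since $|U|\leq C\lambda^{-q}|x|^{-1-q}$, the inner integral is at most $Cw(x)$.
\end{proof}

\begin{lemma}\label{H1}
We have $\|u\|^2_{W^{1,2}(S^N)}=o(E)$. Moreover $\int_{\Sigma\setminus B_\delta}D=o(E)$ for every fixed $\delta>0$.
\end{lemma}

\begin{proof}
Let $\bar u$ be the mean value of $u$. Put $\phi=u-2\bar u$ and $\psi=\phi\langle\theta,\nu_e\rangle$. We have
\[
 |\Sigma|_e-N|\Omega|_e=\int_{S^N}(1+u)^{N-1}\sqrt{(1+u)^2+|\nabla u|^2}-\frac Nn(1+u)^n .
\]
Differentiating in the direction $\phi$ and using $\|u\|_{C^1}\to0$ gives
\begin{equation}\label{energy}
 \int_\Sigma(H_e-N)\psi=\int_{S^N}\big(\langle\nabla u,\nabla\phi\rangle-Nu\phi\big)+o(1)\|u\|_{W^{1,2}}^2 .
\end{equation}
As $\xi$ is the barycenter of $\Omega$, we have $\int_{S^N}(1+u)^{n+1}\theta=0$. So the projection of $u$ to the first spherical harmonics is $O(\|u\|_{L^2}^2)$. The integral on the right of (\ref{energy}) equals
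\[
 N\omega\bar u^2+\int_{S^N}|\nabla u|^2-N(u-\bar u)^2,
\]
and is therefore at least $c\|u\|^2_{W^{1,2}}$.

On the left of (\ref{energy}) we write $H_e-N=ND-(H-H_e)$. We have $\|\psi\|_\infty\to0$ and
\[
 |\nabla^\Sigma\psi|\leq C(|\nabla\phi|+|\phi|+|\phi||A_e-I|).
\]
By Lemma \ref{test}, (\ref{w2}) and (\ref{wA}), the left side is at most $o(E)+o(\sqrt E)\|u\|_{W^{1,2}}$. This proves the first claim. The second follows from Lemma \ref{far}, because $\lambda^{-2q}=o(\epsilon)$.
\end{proof}

We can now evaluate the flux. The use of the divergence theorem to recover the mass from it follows \cite{CE,EK}.

\begin{proposition}\label{balance}
$(\mathcal D+\omega m\epsilon)\,\xi=o(\mathcal D+\epsilon)$.
\end{proposition}

\begin{proof}
Let $b$ be a unit vector. On any closed hypersurface, $\int_\Sigma H_e\langle\nu_e,b\rangle=\int_\Sigma\langle\nu_e,b\rangle=0$. Hence
\begin{equation}\label{flux}
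 N\int_\Sigma D\langle\nu_e,b\rangle=\int_\Sigma(H-H_e)\langle\nu_e,b\rangle .
\end{equation}
Write $\langle\nu_e,b\rangle=\phi+\psi$ with $\phi=\langle x-\xi,b\rangle$. Then
\[
 |\psi|\leq C(|u|+|\nabla u|),\qquad|\nabla^\Sigma\psi|\leq|A_e-I| .
\]
By Lemma \ref{H1} and (\ref{w2}) we have $\int_\Sigma w|\psi|=o(E)$. So Lemma \ref{test} and (\ref{wA}) give $\int_\Sigma(H-H_e)\psi=o(E)$. Since $\nabla^\Sigma\phi=b-\langle\nu_e,b\rangle\nu_e$, formulas (\ref{weak}) and (\ref{Qres}) give
\[
 2\int_\Sigma(H-H_e)\phi=-Q_\Sigma(\phi)+\int_\Sigma\psi\tr_\Sigma h+o(E)=2N\omega m\epsilon\langle\xi,b\rangle+o(E).
\]
Thus (\ref{flux}) becomes $\int_\Sigma D\nu_e=\omega m\epsilon\,\xi+o(E)$.

On the other hand, $\nu_e=x-\xi+o(1)$ and $D\geq0$. By Lemma \ref{H1}, $\int_\Sigma D|x|\leq\delta\mathcal D+o(E)$ for every $\delta>0$. Hence $\int_\Sigma D\nu_e=-\mathcal D\xi+o(E)$. Comparing the two expressions proves the proposition.
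\end{proof}

\section{The canonical foliation}

In this section $F$ is as in Theorem \ref{exist}. By symmetry and homogeneity, $dF=dH_1$ at $\one$. So the Lyapunov--Schmidt reduction used for the mean curvature in \cite{Y,H,EK} can be adapted, and we give the details.

Let $\gamma$ be a small symmetric $2$-tensor of class $C^4$ on $\{3/4\leq|y|\leq5/4\}$. Let $u\in C^{2,\alpha}(S^N)$ be small and orthogonal to the first spherical harmonics. Denote by $\mathcal F(u,\gamma)\in C^{0,\alpha}(S^N)$ the value of $F$ on the graph $\{(1+u)\theta\}$ in the metric $g_e+\gamma$. It involves only one derivative of $\gamma$, so $\mathcal F$ is a map of class $C^2$. Consider the equation
\begin{equation}\label{LS}
 \mathcal F(u,\gamma)=1+\langle\beta,\theta\rangle,\qquad\beta\in\mathbb R^n .
\end{equation}
Its linearization in $(u,\beta)$ at zero is $-\frac1N(\Delta+N)u-\langle\beta,\theta\rangle$, which is an isomorphism. So (\ref{LS}) has a unique small solution $(u(\gamma),\beta(\gamma))$, and this solution is of class $C^2$ in $\gamma$. Integrate the linearization of (\ref{LS}) against $\theta$ and use (\ref{HHe}). This gives
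\begin{equation}\label{beta}
 \beta'(0)\gamma=-\frac n{2N\omega}Q_{S^N}(y),
\end{equation}
where $Q$ is formed with $\gamma$ in place of $h$.

We now work with the original metric. For $|\xi|\leq\frac12$ and large $\lambda$, let $\gamma_{\xi,\lambda}(y)=h(\lambda(\xi+y))$. By (\ref{AF}), this tensor and its derivatives under $\partial_\xi$ and $\lambda\partial_\lambda$ are $O(\lambda^{-q})$ in $C^4$.

\begin{lemma}\label{P}
Let $P(\xi,\lambda)=\frac1n\lambda^{n-2}\beta(\gamma_{\xi,\lambda})$. As $\lambda\to\infty$, uniformly in $|\xi|\leq\frac12$,
\[
 P=m\xi+o(1),\qquad\partial_\xi P=mI+o(1),\qquad\lambda\partial_\lambda P=o(1).
\]
\end{lemma}

\begin{proof}
Let $S$ be the coordinate sphere with center $\lambda\xi$ and radius $\lambda$. By (\ref{beta}),
\begin{equation}\label{Pexp}
 P=\frac{\xi\,Q_S(1)-\lambda^{-1}Q_S(x)}{2N\omega}+\mathcal R .
\end{equation}
Here $\mathcal R$ comes from the quadratic remainder of $\beta$. So $\mathcal R$, $\partial_\xi\mathcal R$ and $\lambda\partial_\lambda\mathcal R$ are $O(\lambda^{n-2-2q})=o(1)$. Under $\partial_\xi$ and $\lambda\partial_\lambda$ the sphere $S$ moves with speed $O(\lambda)$. For a fixed affine function $\phi$, the corresponding derivatives of $Q_S(\phi)$ are thus bounded by
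\[
 C\lambda\int_S|\phi\dv_eU|\,d\mu_e=o(1)\sup_S|\phi| .
\]
The three claims now follow from Lemma \ref{charge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
By Lemma \ref{P}, for large $\lambda$ the map $\xi\mapsto\xi-P/m$ is a contraction of the ball $|\xi|\leq\frac12$. So $P$ has exactly one zero $\xi(\lambda)$ there. Moreover $\xi(\lambda)\to0$ and $\lambda\xi'(\lambda)\to0$. With $u=u(\gamma_{\xi(\lambda),\lambda})$, let $\Sigma_\lambda$ be the image of
\[
 \theta\mapsto\lambda\big(\xi(\lambda)+(1+u(\theta))\theta\big).
\]
It satisfies $F=1/\lambda$, it is strictly convex, and it is smooth by elliptic regularity. The $\lambda$-derivative of this map is $\theta+o(1)$. Hence the $\Sigma_\lambda$ move strictly outward and foliate a neighborhood of infinity.

Now assume the parity condition, and write $\xi=\xi(\lambda)$. The odd part of $\gamma_{\xi,\lambda}$ is $O(\lambda^{-q}(|\xi|+\lambda^{-1}))$ in $C^4$. If $\gamma$ is even, uniqueness in (\ref{LS}) shows that $u(\gamma)$ is even and $\beta(\gamma)=0$. The quadratic remainder of $\beta$ therefore vanishes on even tensors, and its derivative is $O(\|\gamma\|)$. It follows that $\mathcal R$ and the $C^1$ norm of the odd part of $u$ are both $o(|\xi|+\lambda^{-1})$.

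The divergence theorem gives $Q_S(x)=Q_{\partial B_\lambda}(x)+o(\lambda|\xi|)$. So (\ref{Pexp}) and $P=0$ imply
\[
 (m+o(1))\lambda\xi=\frac{Q_{\partial B_\lambda}(x)}{2N\omega}+o(1)+o(\lambda|\xi|),
\]
and $\lambda\xi\to\mathcal C$. The barycenter of $\Sigma_\lambda$ is $\lambda\xi+o(\lambda|\xi|+1)$, so it has the same limit.
\end{proof}

\begin{lemma}\label{local}
Suppose that $m\neq0$. Consider a sequence of hypersurfaces $\Sigma$ with $F=1/\lambda$, such that $\lambda\to\infty$ and $\lambda^{-1}\Sigma\to S^N$ in $C^{2,\alpha}$. Then $\Sigma=\Sigma_\lambda$ for all but finitely many terms.
\end{lemma}

\begin{proof}
For small $\xi$, write $\lambda^{-1}\Sigma$ as the radial graph of a function $u_\xi$ over the unit sphere about $\xi$. Then
\[
 \int_{S^N}u_\xi\theta=-\frac\omega n\xi+O(|\xi|^2)+o(1).
\]
By Brouwer's theorem this vanishes for some $\xi=o(1)$. The pair $(u_\xi,0)$ is then a small solution of (\ref{LS}) for $\gamma_{\xi,\lambda}$. So $u_\xi=u(\gamma_{\xi,\lambda})$ and $P(\xi,\lambda)=0$, which forces $\xi=\xi(\lambda)$.
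\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, there is a sequence as in Section 2 none of whose terms is a leaf. Since $m>0$ and $\mathcal D\geq0$,
\[
 \mathcal D+\omega m\epsilon\geq\min\{1,\omega m\}(\mathcal D+\epsilon).
\]
So Proposition \ref{balance} gives $\xi\to0$. By Proposition \ref{round}, $\lambda\to\infty$ and the blown down hypersurfaces eventually avoid $B_{1/2}$. By Lemma \ref{far} they converge to $S^N$ in $C^{2,\alpha}$. This contradicts Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
At a point of $\Sigma$ where $|x|$ is maximal we have $A_e\geq r_1^{-1}I$. Since $\partial h=O(r_1^{-1-q})$ there, $A>0$ at this point if $r_*$ is large. So $H_N=aH_l$ with a constant $a>0$. On the open set $\{A>0\}$, with $\kappa_1\geq\dots\geq\kappa_N$,
\[
 a\leq C\kappa_{l+1}\cdots\kappa_N\leq C\kappa_N\max_\Sigma|A|^{N-l-1}.
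\]
Hence this set is also closed, and it is all of $\Sigma$. Theorem \ref{main} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $m=-1/4$. We add to the metric $(1+2m/|x|)g_e$ a sequence of perturbations, each of which creates the excess $\mathcal D$ needed to cancel the mass.

For large $\lambda$ put $\rho=\lambda^{-1/16}$, $\xi=(1-\rho)e_3$ and $y=x/\lambda-\xi$. Let $(r,\vartheta,\varphi)$ be spherical coordinates for $y$, with the polar angle $\vartheta$ measured from $-e_3$. Put $e^1=r\,d\vartheta$ and $e^2=r\sin\vartheta\,d\varphi$. Fix $\chi\in C_c^\infty((-\frac14,\frac14)\times(1,2))$ with $\chi(0,\cdot)\not\equiv0$, and define
\[
 W=2\lambda^{-1/2}\,\frac{r-1}\rho\,\chi\Big(\frac{r-1}\rho,\frac\vartheta\rho\Big)(e^1\otimes e^2+e^2\otimes e^1).
\]
Then $|\partial_y^jW|\leq C_j\lambda^{-1/2}\rho^{-j}$, and on the support of $W$ the radius $|x|$ is comparable to $\lambda\rho=\lambda^{15/16}$. Regard the Cartesian components of $W$ as functions of $x$. Then $W=O_5(|x|^{-8/15})$, uniformly in $\lambda$. The tensor $W$ is invariant under rotations about the $e_3$-axis and changes sign under $\varphi\mapsto-\varphi$. Its linearized scalar curvature has the same two properties, so it vanishes.

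Choose a rapidly increasing sequence of large numbers $\lambda_i$, and let $W_i$ be the corresponding tensors. For any $t_i\in[0,1]$, the metric
\[
 g=\Big(1+\frac{2m}{|x|}\Big)g_e+\sum_it_iW_i
\]
has $R=O(|x|^{-2-16/15})$. So it is an asymptotically flat end of order $8/15$ and mass $m$. The region $\lambda_i\rho_i/2\leq|x|\leq3\lambda_i$ meets the support of no $W_j$ with $j\neq i$. We may therefore choose each $t_i$ separately, and we drop the index.

Let $\zeta=m/(\lambda|y+\xi|)$, cut off smoothly between $|y+\xi|=\rho/4$ and $|y+\xi|=\rho/2$. Put $\gamma=2\zeta g_e+tW$. Then $\|\gamma\|_{C^4}\leq C\lambda^{-1/2}\rho^{-4}\to0$, so (\ref{LS}) has a solution $(u,\beta)$. By rotational symmetry, $\beta=\beta_3e_3$.

Since $W=0$ on $S^2$, the principal curvatures of $S^2$ in the metric $g_e+\gamma$ are exactly
\[
 (1+2\zeta)^{-3/2}(1+2\zeta+\partial_r\zeta\pm tf),\qquad f=\lambda^{-1/2}\rho^{-1}\chi(0,\vartheta/\rho).
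\]
So the error $\mathcal E=\mathcal F(0,\gamma)-1$ satisfies
\[
 \|\mathcal E\|_{C^1}\leq C\lambda^{-1}\rho^{-3},\qquad\mathcal E=\partial_r\zeta-\zeta-c_Ft^2f^2+O(\lambda^{-2}\rho^{-4}),
\]
where $c_F=\frac12$ for $F_{2,0}$ and $c_F=1$ for $F_{2,1}$. Because $\mathcal F$ is of class $C^2$, equation (\ref{LS}) reads
\[
 \tfrac12(\Delta+2)u+\beta_3\theta_3=\mathcal E+O\big((\|\gamma\|_{C^4}+\|u\|_{C^{2,\alpha}})\|u\|_{C^{2,\alpha}}\big)\quad\text{in }C^{0,\alpha}.
\]
Hence $\|u\|_{C^{2,\alpha}}\leq C\lambda^{-1}\rho^{-3}=o(\rho)$, and the last term is $O(\lambda^{-3/2}\rho^{-7})=o(\lambda^{-1})$.

Near $r=1$, the spherical harmonic component of $\zeta$ of degree one is $-m\lambda^{-1}(1-\rho)r^{-2}\theta_3$. On the support of $f$ we have $\theta_3\to-1$. Integrating the equation against $\theta_3$, we obtain, uniformly in $t\in[0,1]$,
\[
 \frac{4\pi}3\lambda\beta_3=4\pi m+2\pi c_Ft^2\int_1^2\chi(0,s)^2s\,ds+o(1).
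\]
We may suppose that $\chi$ was chosen so large that the right side is positive at $t=1$. It is negative at $t=0$, so $\beta=0$ for some $t\in(0,1)$. We take this value as $t_i$.

The graph of $u$ avoids the region where $\zeta$ was cut off. In the original scale it is therefore a strictly convex sphere in $(M,g)$ with $F=1/\lambda$. It encloses $B_1$, and it has $r_0=(1+o(1))\lambda^{15/16}$ and $r_1=(2+o(1))\lambda$.
\end{proof}

\end{document}
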